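\documentclass[11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Resolving Johnson Graphs using an Optimal Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The metric dimension of the Johnson graph \(J(n,k)\) is the least number of \(k\)-subsets of an \(n\)-set, chosen in advance, whose intersection sizes with an unknown \(k\)-subset always identify it. We determine this number up to an absolute constant factor for all \(n\) and \(k\). For \(k=n^\alpha\) with \(0<\alpha<1/2\) we also find the leading constant, except at the values of \(\alpha\) where it jumps. Finally, we prove the conjecture of Drera and Spiga (2026) that the metric dimension of \(J(n,3)\) is \((8/13+o(1))n\).
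\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the following guessing game. One player hides a set of \(k\) numbers from \([n]=\{1,\dots,n\}\). The other hands in a list of \emph{queries}, each of them again a set of \(k\) numbers, and is told for every query how many hidden numbers it contains. The list is \emph{resolving} if the answers always determine the hidden set, and we write \(\beta(n,k)\) for the smallest size of a resolving list. By passing to complements we may assume that \(1\le k\le n/2\). This quantity can be viewed in several ways:
\begin{enumerate}[label=(\roman*)]
	\item it is the \emph{metric dimension}, in the sense of Slater~\cite{slater} and of Harary and Melter~\cite{hm}, of the Johnson graph \(J(n,k)\), in which two \(k\)-sets \(X,Y\) are at distance \(k-|X\cap Y|\);
	\item it is the \emph{orbit dimension} of the symmetric group acting on \(k\)-sets, see~\cite{ds};
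	\item it is the number of non-adaptive weighings needed to find \(k\) counterfeit coins among \(n\), if exactly \(k\) coins go on the scale each time.
\end{enumerate}

Without a restriction on the size of the queries, the order of magnitude has long been known. In 1963, Erd\H{o}s and R\'enyi~\cite{er} showed that \(\Theta(n/\log n)\) weighings identify an arbitrary set of coins, and Grebinski and Kucherov~\cite{gk} obtained the bound \(\Theta(k\log(n/k)/\log k)\) for \(k\) coins. These schemes put a constant fraction of all coins on the scale, which a query in \(J(n,k)\) usually cannot do.

For Johnson graphs, Bailey and Cameron~\cite{bc} determined \(\beta(n,2)=2n/3+O(1)\) exactly. Bailey, C\'aceres, Garijo, Gonz\'alez, M\'arquez, Meagher and Puertas~\cite{bailey} studied general \(k\) and proved that \(\beta(n,k)\le k(n+1)/(k+1)\). From below, counting the possible answers gives \(\log\binom nk/\log(k+1)\), and the base size of the symmetric group gives about \(2n/(k+1)\), see Halasi~\cite{halasi}.

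Recently, Drera and Spiga~\cite{ds} showed for \(k\ge3\) that
\[
	\frac{6n-8}{3k+1}\le\beta(n,k)\le\frac{2n}{k}+O(k^{2k}).
\]
This settles the order of magnitude for \(k\) up to about \(\log n/(2\log\log n)\). Beyond that point the error term takes over. For \(k=\sqrt n\), for instance, the bounds above only place \(\beta(n,k)\) between \(\Omega(\sqrt n)\) and \(n\). Our first result closes this gap for all parameters.

\begin{theorem}
	\label{thm:order}
	For all \(1\le k\le n/2\) we have, with absolute implied constants,
	\[
		\beta(n,k)=\Theta\left(\Big(k+\frac nk\Big)\frac{\log(n/k)}{\log(k^2/n+n/k^2)}\right).
	\]
	If \(k/\sqrt n\to\infty\) and \(k=o(n)\), then \(\beta(n,k)\) lies between \(2-o(1)\) and \(4+o(1)\) times \(k\log(n/k)/\log(k^2/n)\).
\end{theorem}

Below \(\sqrt n\) we can be more precise. It turns out that the constant \(2\) from the result of Drera and Spiga does not persist. The ratio of \(\beta(n,k)\) to \(n/k\) instead climbs through the integers, with steps near the values
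\[
	k_r=n^{\frac{r-2}{2r-2}},\qquad\text{that is,}\qquad k_2=1,\quad k_3=n^{1/4},\quad k_4=n^{1/3},\quad k_5=n^{3/8},\quad\dots
\]

\begin{theorem}
	\label{thm:steps}
	Fix an integer \(r\ge2\). If \(k/(k_r\log n)\to\infty\) and \(k\le k_{r+1}/2\), then
	\[
		\beta(n,k)=(r+1+o(1))\,\frac nk.
	\]
	For \(r=2\), the first condition may be relaxed to \(k\ge(1+\varepsilon)\log n/\log\log n\) for a fixed \(\varepsilon>0\).
\end{theorem}

For fixed \(k\), the first case in which the leading constant was unknown is \(k=3\). Drera and Spiga placed it between \(36/59\) and \(8/13\) and conjectured that the latter is the truth. We confirm this.

\begin{theorem}
	\label{thm:three}
	For \(n\ge6\) we have \((24n-34)/39\le\beta(n,3)\le 8n/13+O(1)\).
\end{theorem}

The upper bounds in the first two theorems come from random queries, and the lower bound in Theorem~\ref{thm:order} from entropy. Entropy is too weak for Theorem~\ref{thm:steps}. There we show that every sufficiently dense hypergraph contains two small disjoint sets of edges with the same degrees, which is a signed analogue of the hypergraph Moore bound. The lower bound in Theorem~\ref{thm:three} is a discharging argument.

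Table~\ref{tab:summary} lists the main cases. We do not determine the leading constant for \(k\ge\sqrt n\), inside the short windows between the steps, or for fixed \(k\ge4\). The following three sections contain one proof each.

\begin{table}[H]
	\centering
	\small
	\renewcommand{\arraystretch}{1.35}
	\begin{tabular}{ l | c | l }
		Range of \(k\) & \(\beta(n,k)\) & \\
		\hline
		\(k=2\) & \(2n/3+O(1)\) & \cite{bc}\\
		\(k=3\) & \(8n/13+O(1)\) & \cite{ds}, Theorem~\ref{thm:three}\\
		\(k\to\infty\), \(k\le(\frac12-\varepsilon)\frac{\log n}{\log\log n}\) & \((2+o(1))\,n/k\) & \cite{ds}\\
		\hline
		\((1+\varepsilon)\frac{\log n}{\log\log n}\le k\le n^{1/4}/2\) & \((3+o(1))\,n/k\) & Theorem~\ref{thm:steps}\\
		\(k=n^\alpha\), \(0<\alpha<\frac12\), \(\frac1{1-2\alpha}\notin\mathbb N\) & \(\big(\lfloor\frac1{1-2\alpha}\rfloor+2+o(1)\big)\,n/k\) & Theorem~\ref{thm:steps}\\
		\hline
		\(k=\Theta(\sqrt n)\) & \(\Theta(\sqrt n\log n)\) & Theorem~\ref{thm:order}\\
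		\(k=n^\alpha\), \(\frac12<\alpha<1\) & \(\Theta(k)\) & Theorem~\ref{thm:order}\\
		\(k=\Theta(n)\) & \(\Theta(n/\log n)\) & Theorem~\ref{thm:order}
	\end{tabular}
	\caption{The metric dimension of \(J(n,k)\) in the main ranges of \(k\).\label{tab:summary}}
\end{table}

\section{Proof of Theorem~\ref{thm:order}}
\label{sec:order}

All logarithms are natural. Throughout we put \(\mu=k^2/n\), which is the expected answer to a query when the hidden set is random.

For \(1\le\ell\le k\), an \emph{\(\ell\)-pair} is a pair \((A,B)\) of disjoint \(\ell\)-subsets of \([n]\). A query \(Q\) \emph{splits} the pair if \(|Q\cap A|\ne|Q\cap B|\). Two distinct \(k\)-sets \(X,Y\) receive different answers from \(Q\) precisely when \(Q\) splits \((X\setminus Y,Y\setminus X)\), and since \(n\ge2k\), every pair arises in this way. Thus, as noted in~\cite{bailey}, a list is resolving if and only if every pair is split by one of its queries.

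A random query splits a \(1\)-pair with probability only about \(2k/n\). If we used this estimate for all pairs, we would need \(n\log(n/k)\) queries, up to a constant factor. Small pairs are few, however, so we treat each \(\ell\) separately. Union bounds graded by the size of the disagreement are used for Coin-Weighing and Mastermind by Erd\H{o}s and R\'enyi~\cite{er}, Chv\'atal~\cite{chvatal}, and Larcher, Martinsson and Steger~\cite{lms}. When \(\mu\) is small there is a second obstacle: independent queries need about \((n/k)\log n\) attempts merely to cover \([n]\). In that range we use random partitions, as in Gallager's construction of sparse codes~\cite{gallager}. The next lemma records what the two constructions give.

\begin{lemma}
	\label{lem:upper}
	The following bounds hold.
	\begin{enumerate}[label=(\roman*)]
		\item If \(\mu<1\) and \(t\ge2\) is an integer with \((4n/k)^2\mu^t\le1\), then \(\beta(n,k)\le tn/k\). \label{itm:sparse}
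		\item If \(k\ge2\), then
		\(\displaystyle \beta(n,k)\le\left\lceil\max\left\{\frac{4k\log(4n/k)}{\log(1+\mu/2)},\ \frac{32n\log(4n)}{k}\right\}\right\rceil\). \label{itm:dense}
	\end{enumerate}
\end{lemma}

We first deduce the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
	For the lower bounds we use the usual entropy argument, see~\cite{vazquez} for its use in other distance-regular graphs. Choose the hidden set uniformly at random. Every answer is then hypergeometric with mean \(\mu\) and variance at most \(\mu\). Let \(H\) be its entropy. The answers to a resolving list determine the hidden set, so
	\begin{equation}
		\label{eq:entropy}
		\beta(n,k)\cdot H\ge\log\binom nk\ge k\log(n/k).
	\end{equation}
	The standard bounds on the entropy of a non-negative integer variable in terms of its mean and of its variance (see~\cite{ct}) give
	\[
		H\le\mu\log(1+1/\mu)+\log(1+\mu)\qquad\text{and}\qquad H\le\tfrac12\log\big(2\pi e(\mu+1/12)\big).
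	\]

	Suppose first that \(\mu\le1/2\). The expression in the theorem is then of order \(\frac nk\cdot\frac{\log(n/k)}{\log(1/\mu)}\). As \(H=O(\mu\log(1/\mu))\) and \(k/\mu=n/k\), the lower bound follows from~\eqref{eq:entropy}. For the upper bound, apply Lemma~\ref{lem:upper}\ref{itm:sparse} with \(t=\lceil2\log(4n/k)/\log(1/\mu)\rceil\). The number being rounded exceeds \(2\), so rounding costs only a constant factor.

	Now suppose that \(\mu>1/2\), which forces \(k\ge2\). The expression in the theorem is of the order of \(F=k\log(n/k)/\log(1+\mu)\). As \(H=O(\log(1+\mu))\), the lower bound again follows from~\eqref{eq:entropy}. The first term in Lemma~\ref{lem:upper}\ref{itm:dense} is \(O(F)\). For the second we note that \(\log(4n)=2\log(n/k)+\log(4\mu)=O(\log(n/k)\log(1+\mu))\), whence
	\[
		\frac{n\log(4n)}{k}=O\left(F\cdot\frac{\log^2(1+\mu)}{\mu}\right)=O(F).
	\]
	Finally, let \(\mu\to\infty\) and \(k=o(n)\). Then \(H\le(1/2+o(1))\log\mu\), the first term in Lemma~\ref{lem:upper}\ref{itm:dense} is \((4+o(1))F\), and the second is \(o(F)\). This gives the last statement.
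\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
	In both parts we construct a random list such that, for every \(\ell\) and every \(\ell\)-pair,
	\begin{equation}
		\label{eq:goal}
		\Pr[\text{no query splits the pair}]\le\left(\frac{\ell}{4n}\right)^{2\ell}.
	\end{equation}
	This suffices. There are at most \((en/\ell)^{2\ell}\) pairs of size \(\ell\), so the list fails to be resolving with probability at most \(\sum_{\ell\ge1}(e/4)^{2\ell}<1\).

	For~\ref{itm:sparse}, put \([n]\) in a random order and cut it into \(\lfloor n/k\rfloor\) blocks of size \(k\) and one leftover block of smaller size. The full blocks are our queries. If none of them splits the \(\ell\)-pair \((A,B)\), then \(A\) and \(B\) also meet the leftover block equally often. Hence \(B\) lies inside the blocks which meet \(A\). Given the positions of \(A\), these blocks contain at most \(\ell k-\ell\) of the \(n-\ell\) free positions. As \(\ell k<n\), the probability of this event is at most
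	\[
		\left(\frac{\ell k-\ell}{n-\ell}\right)^\ell\le\left(\frac{\ell k}{n}\right)^\ell.
	\]
	We take \(t\) independent partitions. Since \(t\ge2\), we have \((4n/\ell)^2(\ell k/n)^t\le(4n/k)^2\mu^t\le1\), and~\eqref{eq:goal} follows.

	For~\ref{itm:dense} we take independent uniformly random queries.

	\begin{claim}
		\label{clm:split}
		A uniformly random query fails to split a given \(\ell\)-pair with probability at most \((1+\ell k/(2n))^{-1/2}\).
	\end{claim}

	\begin{proof}
		Write \(A=\{a_1,\dots,a_\ell\}\) and \(B=\{b_1,\dots,b_\ell\}\). Let \(X\) count the indices \(i\) for which the query \(Q\) contains exactly one of \(a_i,b_i\). The law of \(Q\) is invariant under exchanging \(a_i\) and \(b_i\). So, given \(X\), the difference \(|Q\cap A|-|Q\cap B|\) is a sum of \(X\) independent uniform signs. Such a sum vanishes with probability at most \((1+X)^{-1/2}\), because \(\binom{2j}{j}4^{-j}\le(2j+1)^{-1/2}\).

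		Let \(\nu=\E X=2\ell k(n-k)/(n(n-1))\), so that \(\nu\ge\ell k/n\). Using \(k(n-k)\le n^2/4\), \(\ell\le n/2\) and \(n\ge4\), we find
		\begin{align*}
			\frac{\E[X(X-1)]}{\nu^2}
			&=\frac{\ell-1}{\ell}\cdot\frac{(k-1)(n-k-1)}{k(n-k)}\cdot\frac{n(n-1)}{(n-2)(n-3)}\\
			&\le\frac{n-2}{n}\cdot\frac{(n-2)^2}{n^2}\cdot\frac{n(n-1)}{(n-2)(n-3)}
			=\Big(1-\frac2n\Big)\Big(1+\frac{2}{n(n-3)}\Big)\le1.
		\end{align*}
		Thus the variance of \(X\) is at most \(\nu\). For \(y\ge1\) and \(b>0\) we have
		\[
			\frac1y=\frac1b-\frac{y-b}{b^2}+\frac{(y-b)^2}{b^2y}\le\frac1b-\frac{y-b}{b^2}+\frac{(y-b)^2}{b^2}.
		\]
		With \(y=1+X\) and \(b=\nu+2\) this yields \(\E[1/(1+X)]\le1/b+1/b^2+(\nu+1)/b^2=(1+\nu/2)^{-1}\). The claim follows by Jensen's inequality.
	\end{proof}

	By Claim~\ref{clm:split}, inequality~\eqref{eq:goal} holds as soon as the number of queries is at least \(4g(\ell)\), where
	\[
		g(\ell)=\frac{\ell\log(4n/\ell)}{\log(1+\ell k/(2n))}.
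	\]
	If \(\ell k/n<15\), then by concavity the denominator is at least \(\ell k/(8n)\), and so \(g(\ell)\le8(n/k)\log(4n)\). Otherwise the denominator exceeds \(2\), as does \(\log(4n/k)\). Writing \(y=\log(k/\ell)\), we then have
	\[
		\log\frac{4n}{\ell}\le\Big(1+\frac y2\Big)\log\frac{4n}{k}
		\qquad\text{and}\qquad
		\log\Big(1+\frac\mu2\Big)\le\Big(1+\frac y2\Big)\log\Big(1+\frac{\ell k}{2n}\Big).
	\]
	Hence \(g(\ell)\le e^{-y}(1+y/2)^2g(k)\le g(k)\). Together, the two cases give~\ref{itm:dense}.
\end{proof}

\section{Proof of Theorem~\ref{thm:steps}}
\label{sec:steps}

From now on it is convenient to exchange the roles of elements and queries. Given a list, we form its \emph{dual hypergraph}: the vertices are the queries, and every \(x\in[n]\) contributes the edge consisting of the queries which contain \(x\). This hypergraph has \(n\) edges and is \(k\)-regular. A \emph{trade} of size \(\ell\ge1\) consists of two disjoint sets \(A,B\) of \(\ell\) edges each such that
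\[
	\sum_{e\in A}\one_e=\sum_{e\in B}\one_e,
\]
where \(\one_e\) is the indicator vector of \(e\). Trades correspond to pairs which no query splits. So a list is resolving if and only if its dual hypergraph has no trade of size at most \(k\). In particular, the edges of such a hypergraph are distinct.

A short list forces many edges to be small, and we need to find a trade among them. Modulo \(2\), this is Feige's problem on even covers~\cite{feige}. It was solved up to logarithmic factors by Guruswami, Kothari and Manohar~\cite{gkm}, with improvements in~\cite{hkm,hkmms}, and recently in full by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{bknpw} and by Schmidhuber and Hastings~\cite{sh}. An even cover need not split into two sides with equal degrees, so these results do not apply directly. We prove the following version.

\begin{lemma}
	\label{lem:trade}
	For every \(r\ge2\) there is a constant \(C_r\) with the following property. If \(2r\le\ell\le m\), then every \(r\)-uniform hypergraph with \(m\) vertices and at least \(C_r\,\ell\,(m/\ell)^{r/2}\log m\) distinct edges has a trade of size at most \(2\lceil\ell\log m\rceil\).
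\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
	As \(k\le k_{r+1}/2\), we have \((4n/k)^2\mu^{r+1}=16(k/k_{r+1})^{2r}\le1\). Lemma~\ref{lem:upper}\ref{itm:sparse} therefore gives \(\beta(n,k)\le(r+1)n/k\).

	For the lower bound, fix \(\delta>0\) and suppose that a resolving list has at most \((r+1-\delta)n/k\) queries, where \(n\) is large. By adding isolated vertices we may assume that the dual hypergraph has \(m=\lceil(r+1)n/k\rceil=o(n)\) vertices. The sizes of its edges add up to at most \((r+1-\delta)n\), so at least \(\delta n/(r+1)\) edges have size at most \(r\). At most \(m+1\) edges have size at most one. Hence, for some \(2\le s\le r\), there are at least \(\delta n/r^2\) edges of size exactly \(s\).

	Let \(\ell=\lfloor k/(3\log n)\rfloor\). Then \(2s\le\ell\le m\), and
	\[
		\ell\Big(\frac m\ell\Big)^{s/2}\log m
		=O\left(k\Big(\frac{n\log n}{k^2}\Big)^{r/2}\right)
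		=O\left(n\Big(\frac{k_r\log n}{k}\Big)^{r-1}\right)=o(n),
	\]
	where we used \(k_r^{r-1}=n^{r/2-1}\) and \(r/2\le r-1\). By Lemma~\ref{lem:trade}, the edges of size \(s\) contain a trade of size at most \(2\lceil\ell\log m\rceil\le k\). This is a contradiction.

	If \(r=2\) and we only know that \(k\ge(1+\varepsilon)\log n/\log\log n\), we replace the last paragraph as follows. The edges of size \(2\) form a graph of average degree \(\Omega(k)\), which has a bipartite subgraph of minimum degree at least \(ck\) for some constant \(c>0\). This subgraph has no cycle of length at most \(2k\), since the alternate edges of such a cycle would form a trade. Thus \(m\ge(ck-1)^k\ge n^{1+\varepsilon-o(1)}\), which is again a contradiction.
\end{proof}

It remains to prove Lemma~\ref{lem:trade}. We work with a variant of the Kikuchi graph of Wein, El Alaoui and Moore~\cite{wem}. Grouping the edges by their common vertices and discarding overloaded parts of this graph are ideas from~\cite{gkm,hkm}, and an edge-coloured form of it is studied in~\cite{hkmms}. To obtain an identity over the integers, we let the vertices of the graph be multisets and give every edge of the hypergraph a fixed random sign.

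\begin{proof}[Proof of Lemma~\ref{lem:trade}]
	Let \(E\) be the number of edges, and put
	\[
		x=m/\ell,\qquad L=\lceil\ell\log m\rceil,\qquad d_i=\max\{1,x^{r/2-i}\}\quad(1\le i\le r).
	\]
	The positive constants \(c_1,c_2\) below depend only on \(r\), and \(C_r\) is chosen large in terms of them. By considering a random partition, we find parts \(V_1,\dots,V_r\) such that at least \(r!\,r^{-r}E\) edges have one vertex in each part. We discard all other edges.

	We begin by grouping the edges. For \(j=r-1,r-2,\dots,1\), in this order, we do the following. As long as some set of \(j\) vertices lies in more than \(\lceil d_j\rceil\) remaining edges, we remove exactly \(\lceil d_j\rceil+1\) of them. We call the removed edges a \emph{cluster}, and the \(j\)-set its \emph{centre}. At the end at most \(m\lceil d_1\rceil\le2\ell x^{r/2}\) edges remain, which is less than half of those we started with.

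	There are at most \(2^r\) possibilities for the set of parts met by a centre. After renumbering the parts, we may therefore keep only clusters whose centres meet exactly \(V_1,\dots,V_j\), for one \(1\le j\le r-1\), and still have at least \(c_1E\) edges. Put \(u=r-j\). Each cluster has at least \(d_j+1\) edges, and
	\begin{equation}
		\label{eq:codegree}
		\text{for \(0\le i\le u\), any \(j+i\) vertices lie together in at most \(3d_{j+i}\) edges of a cluster.}
	\end{equation}
	For \(i=0\) this holds by the size of a cluster, and for \(i=u\) because edges are distinct. For the other \(i\) it holds because stage \(j+i\) had ended before the cluster was formed.

	Let \(V^+\) be the union of \(\lceil u/2\rceil\) of the parts \(V_{j+1},\dots,V_r\), and let \(V^-\) be the union of the other \(\lfloor u/2\rfloor\). For an edge \(e\) we write \(e^{\pm}=e\cap V^{\pm}\). A \emph{state} is a multiset of \(\ell\) vertices, which we identify with its vector of multiplicities. The number of states is \(N=\binom{m+\ell-1}{\ell}<m^\ell\le e^L\).

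	A \emph{move} is an ordered pair \((e,f)\) of distinct edges of the same cluster. It is \emph{available} at the state \(S\) if \(S\) contains the \(u\)-set \(e^-\cup f^+\), and it then leads to the state
	\begin{equation}
		\label{eq:move}
		S'=S+(\one_{e^+}-\one_{e^-})-(\one_{f^+}-\one_{f^-})\ne S.
	\end{equation}
	The map \(S\mapsto S'\) is a bijection onto the states at which \((f,e)\) is available, and the move \((f,e)\) gives its inverse. We say that a state \(S\) \emph{touches} an edge \(g\) if it contains \(g^+\) or \(g^-\). A cluster is \emph{quiet} at \(S\) if \(S\) touches at most \(K=24\cdot2^r\) of its edges.

	\begin{claim}
		\label{clm:quiet}
		Every move is available at no fewer than \(N(4x)^{-u}\) states. Its cluster is quiet in at least three quarters of them.
	\end{claim}

	\begin{proof}
		Let the move be \((e,f)\), and put \(U=e^-\cup f^+\). A uniformly random state \(S\) contains \(U\) with probability
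		\[
			\prod_{i=0}^{u-1}\frac{\ell-i}{m+\ell-1-i}\ge\Big(\frac{\ell/2}{2m}\Big)^u=(4x)^{-u}.
		\]
		Given this event, \(S-\one_U\) is a uniformly random multiset of size \(\ell-u\). By the same formula it contains any given set of \(w\le u\) vertices with probability at most \(x^{-w}\).

		Let us estimate the expected number of edges \(g\) of the cluster with \(g^+\subseteq S\). Put \(h=|g^+|\), which does not depend on \(g\) and satisfies \(h\ge(u-1)/2\ge r/2-j\). By~\eqref{eq:codegree}, at most \(\binom ui\cdot3d_{j+i}\) edges of the cluster have \(|g^+\cap U|=i\). Each of them is counted with probability at most \(x^{i-h}\), and for \(0\le i\le h\) we have
		\[
			d_{j+i}\,x^{i-h}=\max\{x^{i-h},\,x^{r/2-j-h}\}\le1.
		\]
		The expectation is thus at most \(3\cdot2^u\). The same calculation applies to \(g^-\), which also has at least \((u-1)/2\) vertices. So \(S\) touches at most \(K/4\) edges of the cluster on average, and Markov's inequality completes the proof.
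	\end{proof}

	We now define a graph on the states. Whenever a move leads from \(S\) to \(S'\) and its cluster is quiet at both states, we draw an arc from \(S\) to \(S'\), labelled with that move. The arcs come in opposite pairs, so they form an undirected multigraph. Applying Claim~\ref{clm:quiet} to \((e,f)\) and to \((f,e)\), we see that every move labels at least \(\frac12N(4x)^{-u}\) arcs. There are at least \(c_1Ed_j\) moves, so the average degree is at least
	\[
		\tfrac12c_1Ed_j(4x)^{-u}\ge c_2Ex^{-r/2}\ge c_2C_r\,\ell\log m.
	\]
	Let \(G\) be a non-empty induced subgraph whose minimum degree is at least half of this. Both edges of a move available at \(S\) are touched by \(S\), so each cluster labels at most \(K^2\) of the arcs leaving \(S\). If \(C_r\) is large enough, we can thus select at every state of \(G\) a set of \(32L\) outgoing arcs of \(G\) whose labels come from distinct clusters.

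	Give every edge \(e\) an independent uniform sign \(\sigma(e)\in\{\pm1\}\). Call a selected arc with label \((e,f)\) \emph{good} if \(\sigma(e)=1\) and \(\sigma(f)=-1\). The number of good arcs leaving a given state is binomial with mean \(8L\). By Chernoff's bound it is smaller than \(4L\) with probability at most \(e^{-L}<1/N\). We may therefore fix the signs so that at least \(4L\) good arcs leave every state of \(G\).

	Fix a state \(S_0\) of \(G\). There are at least \((3L)^L\) walks of length \(L\) from \(S_0\) which follow good arcs and use no cluster twice. To each walk we assign the set \(F\) of the \(2L\) edges in its labels. The set \(F\) determines the \(L\) moves, and hence determines the walk up to their order. So we obtain at least \((3L)^L/L!\ge3^L>N\) different sets, and two of them, say \(F\ne F'\), belong to walks with the same last state.

	By~\eqref{eq:move}, the walk belonging to \(F\) ends in \(S_0+\sum_{e\in F}\sigma(e)(\one_{e^+}-\one_{e^-})\). Consequently the vectors \(\sum_{e\in F}\sigma(e)\one_e\) and \(\sum_{e\in F'}\sigma(e)\one_e\) agree on \(V^+\cup V^-\). Both vanish on \(V_1\cup\dots\cup V_j\), because the two edges of a move have the same centre and opposite signs. It follows that
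	\[
		\sum_{e\in F\setminus F'}\sigma(e)\one_e-\sum_{e\in F'\setminus F}\sigma(e)\one_e=0.
	\]
	This is a non-trivial relation between at most \(4L\) distinct edges, with all coefficients \(\pm1\). As all edges have the same size, the two signs occur equally often. We have found a trade of size at most \(2L\).
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}
\label{sec:three}

For \(k=3\), the dual hypergraphs of resolving lists are the \(3\)-regular hypergraphs with no trade of size at most \(3\). An edge of size one is a \emph{loop}. We call a vertex \emph{red} if it carries a loop and \emph{blue} otherwise, and we describe the larger edges by the colours of their vertices. For example, an RRB edge has two red vertices and a blue one. Two blue vertices are \emph{neighbours} if they form a BB edge, and a blue vertex is \emph{marked} if it lies in an RB edge. The lower bound rests on four local restrictions.

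\begin{lemma}
	\label{lem:local}
	In a hypergraph with no trade of size at most \(3\), the following hold.
	\begin{enumerate}[label=(\roman*)]
		\item There is at most one empty edge and at most one RR edge. \label{itm:rr}
		\item Every red vertex lies in at most one RRR edge. \label{itm:rrr}
		\item Every blue vertex lies in at most one RB edge. \label{itm:rb}
		\item Every blue vertex has at most one marked neighbour. \label{itm:marked}
	\end{enumerate}
\end{lemma}

\begin{proof}
	Two equal edges form a trade of size one. Now let \(e\ne f\) be edges of the same size which differ only in red vertices. Then \(e\) together with the loops in \(f\setminus e\), and \(f\) together with the loops in \(e\setminus f\), form a trade of size \(1+|e\setminus f|\) whenever \(|e|\ge2\). This proves \ref{itm:rr}, \ref{itm:rrr} and~\ref{itm:rb}.

	For~\ref{itm:marked}, suppose that \(b\) has neighbours \(b_1\ne b_2\) which lie in RB edges \(a_1b_1\) and \(a_2b_2\). Then \(\{a_1b_1,\,bb_2,\,a_2\}\) and \(\{a_2b_2,\,bb_1,\,a_1\}\) form a trade, where we omit the two loops if \(a_1=a_2\).
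\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
	Consider the dual hypergraph of a resolving list of \(m\) queries. We let its vertices pay the edges containing them, according to two rules.
	\begin{itemize}
		\item A red vertex pays \(24\) to its loop, \(8\) to an RRR edge, and \(7\) to any other edge.
		\item A blue vertex pays \(17\) to an RB edge, \(12\) to a BB edge, and \(10\) to any other edge.
	\end{itemize}
	Loops and edges of type RB, BB, RRR or RRB receive exactly \(24\). The other edges of size at least three receive more. An RR edge receives \(14\) and an empty edge nothing, so by Lemma~\ref{lem:local}\ref{itm:rr} the total payment is at least \(24n-34\).

	On the other hand, a red vertex pays at most \(24+8+7=39\), by~\ref{itm:rrr}. An unmarked blue vertex pays at most \(36\). By~\ref{itm:rb}, a marked vertex pays at most \(17+12+10=39\) unless it has two neighbours, in which case it pays \(41\). In that case one of its neighbours is unmarked by~\ref{itm:marked}, and we let this neighbour take over \(2\) units of the payment. By~\ref{itm:marked} again, this happens at most once to each unmarked vertex. Now nobody pays more than \(39\), and so \(39m\ge24n-34\).

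	The upper bound is due to Drera and Spiga~\cite{ds}; for completeness we include a proof. Start with the hypergraph which has red vertices \(a_1,\dots,a_6\), blue vertices \(b_1,b_2\), six loops, and the further edges
	\[
		a_1a_2a_3,\quad a_4a_5a_6,\quad a_1b_1,\quad a_4b_2,\quad a_2a_5b_1,\quad a_3a_6b_2,\quad b_1b_2.
	\]
	It is \(3\)-regular, with \(8\) vertices and \(13\) edges. Every red vertex lies in exactly one RRR edge, every blue vertex lies in one edge of each of the types RB, RRB and BB, and there are no edges of other types apart from the loops.

	These local properties persist when we replace the vertex-edge incidence graph by a covering graph, and we may choose a finite cover of girth greater than \(12\). Indeed, the standard cover of a graph \(\Gamma\) with group \(\mathbb Z_2^{E(\Gamma)}\) has at least twice the girth of \(\Gamma\), because each of its cycles projects to a closed non-backtracking walk using every edge an even number of times. Let \(\mathcal H\) be any disjoint union of copies of the resulting hypergraph.

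	\begin{claim}
		\label{clm:notrade}
		\(\mathcal H\) has no trade of size at most \(3\).
	\end{claim}

	\begin{proof}
		Let \(A,B\) be such a trade. As \(\mathcal H\) is \(3\)-regular, every vertex covered by the trade lies in exactly one edge of \(A\) and one edge of \(B\). Joining these two edges, for each covered vertex, gives a bipartite graph \(T\) with classes \(A\) and \(B\). By the girth condition \(T\) is a forest. The degree of a node \(e\) of \(T\) is \(|e|\), so the leaves are loops.

		No vertex has two loops and there is no RR edge, so every component of \(T\) has at least four nodes. Hence \(T\) is a tree with four or six nodes, maximum degree at most three, and classes of equal size. There are four such trees.
		\begin{itemize}
			\item The path on four nodes requires two RB edges at one blue vertex.
			\item The path on six nodes requires a path of four edges of size two with red ends. Its second and fourth vertices are blue, so some blue vertex lies in two RB edges or in two BB edges.
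			\item The tree with one branch node and legs of lengths \(1,2,2\) requires an edge of size three with two blue vertices.
			\item The tree with two branch nodes requires two RRR edges at one red vertex, or two RRB edges at one blue vertex.
		\end{itemize}
		None of these configurations occurs in \(\mathcal H\).
	\end{proof}

	Thus, for some constant \(q\) and every multiple \(n'\) of \(13q\), there is a resolving list of \(8n'/13\) queries on \([n']\). For general \(n\ge13q\), let \(n'\) be the largest such multiple with \(n'\le n\). We add the four triples inside \(\{1,2,3,4\}\), whose answers reveal which of these four elements are hidden, and the queries \(\{1,2,z\}\) for \(n'<z\le n\). Two hidden sets with the same answers now agree outside \([n']\), and hence are equal by Claim~\ref{clm:notrade}. This list has \(8n/13+O(1)\) queries.
\end{proof}

\begin{thebibliography}{99}
\small

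\bibitem{bailey}
R.~F. Bailey, J.~C\'aceres, D.~Garijo, A.~Gonz\'alez, A.~M\'arquez, K.~Meagher, and M.~L. Puertas.
Resolving sets for Johnson and Kneser graphs.
\emph{European J. Combin.}, 34:736--751, 2013.

\bibitem{bc}
R.~F. Bailey and P.~J. Cameron.
Base size, metric dimension and other invariants of groups and graphs.
\emph{Bull. Lond. Math. Soc.}, 43:209--242, 2011.

\bibitem{bknpw}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
The hypergraph Moore bound.
arXiv:2607.14068, 2026.

\bibitem{chvatal}
V.~Chv\'atal.
Mastermind.
\emph{Combinatorica}, 3:325--329, 1983.

\bibitem{ct}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}.
Wiley, second edition, 2006.

\bibitem{ds}
A.~Drera and P.~Spiga.
Some remarks on the orbit dimension of transitive groups and on the metric dimension of Johnson graphs.
arXiv:2604.13887, 2026.

\bibitem{er}
P.~Erd\H{o}s and A.~R\'enyi.
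On two problems of information theory.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:229--243, 1963.

\bibitem{feige}
U.~Feige.
Small linear dependencies for binary vectors of low weight.
In \emph{Building Bridges: Between Mathematics and Computer Science}. Springer, 2008.

\bibitem{gallager}
R.~G. Gallager.
Low-density parity-check codes.
\emph{IRE Trans. Inform. Theory}, 8:21--28, 1962.

\bibitem{gk}
V.~Grebinski and G.~Kucherov.
Optimal reconstruction of graphs under the additive model.
\emph{Algorithmica}, 28:104--124, 2000.

\bibitem{gkm}
V.~Guruswami, P.~K. Kothari, and P.~Manohar.
Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random.
In \emph{Proc. STOC}, 2022.

\bibitem{halasi}
Z.~Halasi.
On the base size for the symmetric group acting on subsets.
\emph{Studia Sci. Math. Hungar.}, 49:492--500, 2012.

\bibitem{hm}
F.~Harary and R.~A. Melter.
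On the metric dimension of a graph.
\emph{Ars Combin.}, 2:191--195, 1976.

\bibitem{hkm}
J.-T. Hsieh, P.~K. Kothari, and S.~Mohanty.
A simple and sharper proof of the hypergraph Moore bound.
In \emph{Proc. SODA}, 2023.

\bibitem{hkmms}
J.-T. Hsieh, P.~K. Kothari, S.~Mohanty, D.~Munh\'a Correia, and B.~Sudakov.
Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs.
\emph{Int. Math. Res. Not.}, 2025.

\bibitem{lms}
M.~Larcher, A.~Martinsson, and A.~Steger.
Solving static permutation Mastermind using \(O(n\log n)\) queries.
\emph{Electron. J. Combin.}, 29, 2022.

\bibitem{sh}
A.~Schmidhuber and M.~B. Hastings.
A spectral proof of the hypergraph Moore bound.
arXiv:2607.26028, 2026.

\bibitem{slater}
P.~J. Slater.
Leaves of trees.
\emph{Congr. Numer.}, 14:549--559, 1975.

\bibitem{vazquez}
M.~Vazquez.
Default-distance entropy and metric dimension in finite geometries.
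arXiv:2608.27788, 2026.

\bibitem{wem}
A.~S. Wein, A.~El Alaoui, and C.~Moore.
The Kikuchi hierarchy and tensor PCA.
In \emph{Proc. FOCS}, 2019.

\end{thebibliography}

\end{document}
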